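\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gt}{\mathrm{G_2}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title{Nearly parallel $\Gt$-forms as solitons: completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wei\ss{} and Witt that nearly parallel $\Gt$-structures are solitons for all generalised Dirichlet energy flows. Completing a square writes the energy as a combination of the total volume and a Chern--Simons term, plus a remainder which is minimal at the given structure. Neither the torsion forms nor the Hodge star need to be differentiated. The same identity also yields the linearised soliton equation.
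\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
A geometric structure which solves a first order equation is often critical for an energy because a square can be completed in that energy. Instantons and monopoles are the classical examples. In this article we apply this principle to the space $\Omega^3_+(M)$ of {\em positive $3$-forms}, or {\em $\Gt$-structures}, on a closed oriented seven-manifold $M$. At every point such a form $\Omega$ lies in the open $\GL(7)_+$-orbit with stabiliser $\Gt$. It therefore determines a metric $g_\Omega$, a Hodge star $\star_\Omega$ and a volume form $\vol_\Omega$, and $|\Omega|^2_\Omega=7$. Its {\em torsion forms} are the unique $\tau_0\in\Omega^0(M)$, $\tau_1\in\Omega^1(M)$, $\tau_2\in\Omega^2_{14}(M)$ and $\tau_3\in\Omega^3_{27}(M)$ with
\begin{equation}\label{torsion}
d\Omega=\tau_0\star_\Omega\Omega+3\tau_1\wedge\Omega+\star_\Omega\tau_3,\qquad
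d\star_\Omega\Omega=4\tau_1\wedge\star_\Omega\Omega+\tau_2\wedge\Omega,
\end{equation}
cf.\ Proposition 1 in~\cite{br06}. In either equation the summands lie in inequivalent irreducible $\Gt$-modules, so they are pointwise orthogonal.

\medskip

For $\nu=(\nu_0,\nu_1,\nu_2,\nu_3)\in\R^4_+$, Wei\ss{} and Witt~\cite{wewi12} consider the {\em generalised Dirichlet energy functional} and its negative $L^2$-gradient,
\[
\mc D_\nu(\Omega)=\frac12\int_M\sum_{i=0}^3\nu_i|\tau_i|^2_\Omega\,\vol_\Omega,\qquad Q_\nu=-\grad\mc D_\nu.
\]
The {\em Dirichlet energy} $\mc D(\Omega)=\frac12\int_M(|d\Omega|_\Omega^2+|d\star_\Omega\Omega|_\Omega^2)\,\vol_\Omega$ of~\cite{wewi10} belongs to this family by~\eqref{torsion} and Schur's lemma, with $\nu_0=|\Omega|^2_\Omega=7$. Its negative gradient is denoted by $Q$. One calls $\Omega$ a {\em $\mc D_\nu$-soliton} if $Q_\nu(\Omega)=\mu\Omega+\mc L_X\Omega$ for a constant $\mu$ and a vector field $X$, and a {\em $\Gt$-soliton} if this holds for $Q$. Finally, $\Omega$ is {\em nearly parallel} if $d\Omega=c\star_\Omega\Omega$ for a constant $c\neq0$. Then $d\star_\Omega\Omega=0$, so that $\tau_0=c$ and $\tau_1=\tau_2=\tau_3=0$. The main result of~\cite{wewi12} (Theorem 4.1 there) reads as follows.

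\begin{thm}\label{main}{\bf(Wei\ss{}--Witt)}
Let $\bar\Omega\in\Omega^3_+(M)$ be nearly parallel and $c=\tau_0(\bar\Omega)$. Then for every $\nu\in\R^4_+$,
\[
Q_\nu(\bar\Omega)=-\tfrac{5}{42}\,\nu_0c^2\,\bar\Omega.
\]
In particular $Q(\bar\Omega)=-\tfrac56c^2\bar\Omega$, so $\bar\Omega$ is a $\Gt$-soliton.
\end{thm}

The earlier arguments we know of first compute a gradient at an arbitrary structure and then specialise. Wei\ss{} and Witt note that the terms in $\tau_1$, $\tau_2$ and $\tau_3$ do not contribute at $\bar\Omega$. For the remaining term they linearise the Hodge star by means of the $\GL(7)$-action and the $\Gt$-decomposition of endomorphisms, then linearise $\tau_0$, and so obtain the gradient of $\int_M\tau_0^2\,\vol_\Omega$ at every $\Omega$. The theorem can also be read off from the first variation formul{\ae} of Dwivedi, Gianniotis and Karigiannis (Corollary 5.36 in~\cite{dgk23}, see also~\cite{giza25}), which rest on the variation of the full torsion tensor and the $\Gt$-contraction identities. The analogous statement for Killing spinors is deduced in~\cite{aww16} from the gradient of the spinorial energy, computed with the Bourguignon--Gauduchon connection.

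\medskip

Our proof, given in Section~\ref{solitons}, does not linearise any torsion form or the Hodge star. Instead we extend the first observation of Wei\ss{} and Witt to all four torsion forms by replacing $\tau_0$ with $\tau_0-c$. This changes $\mc D_\nu$ only by a linear combination of the {\em Hitchin functional} and the {\em Chern--Simons functional},
\[
\mc H(\Omega)=\int_M\vol_\Omega\quad\mbox{and}\quad\mc K(\Omega)=\int_M\Omega\wedge d\Omega.
\]
The first involves no derivatives and the second no metric, so both gradients are immediate. As a by-product, Section~\ref{deformations} recovers the linearised soliton equation of~\cite{wewi12} without the second derivative of the Hodge star used there.

\medskip

The link between $\mc H$, $\mc K$ and nearly parallel structures is not new. Hitchin~\cite{hi01} characterised these structures as the critical points of the volume on exact stable $4$-forms $d\gamma$ with $\int_M\gamma\wedge d\gamma$ fixed, and Krasnov~\cite{kr17} studies an action on $3$-forms which is a combination of $\mc H$ and $\mc K$. Lemma~\ref{gradients} and its proof go back to~\cite{hi01}. For a related comparison, between a Hitchin-type functional and the Einstein--Hilbert action, see Sol\'e-Farr\'e~\cite{so24}. Completing the square is Bogomolny's device from gauge theory~\cite{bo76}. Our contribution is only its application to $\mc D_\nu$, namely identity~\eqref{square}.

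\medskip

{\em Conventions.} We write $\langle\alpha,\beta\rangle_\Omega=\int_M\alpha\wedge\star_\Omega\beta$ for the $L^2$-product, and recall that $\star_\Omega^2=\id$ in dimension seven. As $M$ is compact, $\Omega+t\dot\Omega$ is positive for any $\dot\Omega\in\Omega^3(M)$ and small $|t|$. Each functional $\mc F$ below is the integral of a smooth function of the $1$-jet of $\Omega$, hence smooth along this line. Its derivative at $t=0$ is written $D_\Omega\mc F(\dot\Omega)=\langle\grad\mc F(\Omega),\dot\Omega\rangle_\Omega$.

\section{Nearly parallel $\Gt$-structures}\label{solitons}

\subsection{The Hitchin and the Chern--Simons functional}
We need two standard first variations, whose proofs we include for completeness.

\begin{lem}\label{gradients}
For $\Omega\in\Omega^3_+(M)$ one has $\grad\mc H(\Omega)=\frac13\Omega$ and $\grad\mc K(\Omega)=2\star_\Omega d\Omega$.
\end{lem}

\begin{proof}
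At a point of $M$, the map $\Omega\mapsto\vol_\Omega$ is $\GL(7)_+$-equivariant. Its derivative at $\Omega$ is therefore $\dot\Omega\mapsto g_\Omega(\beta,\dot\Omega)\vol_\Omega$ for a $3$-form $\beta$ fixed by the stabiliser $\Gt$ of $\Omega$. Since $\Lambda^3=\R\Omega\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, this means $\beta=k\Omega$. Equivariance also gives $\vol_{\lambda\Omega}=\lambda^{7/3}\vol_\Omega$ for $\lambda>0$. Taking $\dot\Omega=\Omega$ we get $7k=7/3$, that is, $k=1/3$.

Next, $d(\Omega\wedge\dot\Omega)=\dot\Omega\wedge d\Omega-\Omega\wedge d\dot\Omega$, so by Stokes' theorem
\[
D_\Omega\mc K(\dot\Omega)=\int_M(\dot\Omega\wedge d\Omega+\Omega\wedge d\dot\Omega)=2\int_M\dot\Omega\wedge d\Omega=2\langle\dot\Omega,\star_\Omega d\Omega\rangle_\Omega.\qedhere
\]
\end{proof}

\subsection{The soliton equation}
We now complete the square.

\begin{proof}[Proof of Theorem~\ref{main}]
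Keep the constant $c$ fixed, and for any $\Omega\in\Omega^3_+(M)$ put
\[
\mc R_\nu(\Omega)=\frac12\int_M\Bigl(\nu_0(\tau_0-c)^2+\sum_{i=1}^3\nu_i|\tau_i|^2_\Omega\Bigr)\vol_\Omega.
\]
By~\eqref{torsion} we have $\Omega\wedge d\Omega=g_\Omega(d\Omega,\star_\Omega\Omega)\vol_\Omega=7\tau_0\vol_\Omega$. Hence integrating $\tau_0^2=(\tau_0-c)^2+2c\tau_0-c^2$ shows that on all of $\Omega^3_+(M)$,
\begin{equation}\label{square}
\mc D_\nu=\mc R_\nu+\nu_0\Bigl(\frac c7\,\mc K-\frac{c^2}2\,\mc H\Bigr).
\end{equation}
Now $\mc R_\nu\geq0$ and $\mc R_\nu(\bar\Omega)=0$. Thus $\bar\Omega$ minimises $\mc R_\nu$, and $\grad\mc R_\nu(\bar\Omega)=0$. Since $\star_{\bar\Omega}d\bar\Omega=c\bar\Omega$, Lemma~\ref{gradients} yields
\[
Q_\nu(\bar\Omega)=-\nu_0\Bigl(\frac c7\cdot2c-\frac{c^2}2\cdot\frac13\Bigr)\bar\Omega=-\frac5{42}\,\nu_0c^2\,\bar\Omega.
\]
For $\mc D$ we have $\nu_0=7$, and this is the soliton equation with $\mu=-\frac56c^2$ and $X=0$.
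\end{proof}

\begin{rmk}
(i) Both sides of the formula in Theorem~\ref{main} are linear in $\nu$, so it holds for all $\nu\in\R^4$.

(ii) Identity~\eqref{square} also shows that for $\nu\in\R^4_+$, a nearly parallel structure is an absolute minimiser of $\mc D_\nu$ among all positive forms with the same values of $\mc H$ and $\mc K$.
\end{rmk}

\section{The linearised soliton equation}\label{deformations}
This section is not needed for Theorem~\ref{main}. With $\bar\Omega$ and $c$ as before, the soliton deformations of $\bar\Omega$ are the nearby zeros of
\[
S_{\bar\Omega}(\Omega)=Q(\Omega)+\tfrac56c^2\Omega.
\]
The linearisation of this operator is the content of Proposition 5.2 and Corollary 5.3 in~\cite{wewi12}. To rederive it, let $\star$, $\delta$ and $\langle\cdot\,,\cdot\rangle$ be the Hodge star, the codifferential and the $L^2$-product of $\bar\Omega$, and let $[\,\cdot\,]_q$ be the orthogonal projection onto $\Lambda^3_q$. We use one further standard fact (Proposition 10.3.5 in~\cite{jo00}): the map $\Theta(\Omega)=\star_\Omega\Omega$ satisfies
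\[
D_{\bar\Omega}\Theta(\dot\Omega)=\star p\dot\Omega,\qquad p\dot\Omega=\tfrac43[\dot\Omega]_1+[\dot\Omega]_7-[\dot\Omega]_{27}.
\]

\begin{prp}
Let $A=\star d-cp$, acting on $3$-forms. Then
\[
D_{\bar\Omega}S_{\bar\Omega}=-p\,d\delta\,p-A^2-2cA=-p\,d\delta\,p-\bigl(\star d+c(\id-p)\bigr)^2+c^2\id.
\]
\end{prp}

\begin{proof}
Put $E(\Omega)=d\Omega-c\,\Theta(\Omega)$. Expanding $|E(\Omega)|^2_\Omega$ gives~\eqref{square} for $\mc D$ in the form
\[
\mc D=\mc R+c\,\mc K-\tfrac72c^2\mc H,\qquad
\mc R(\Omega)=\frac12\int_M\bigl(|E(\Omega)|^2_\Omega+|d\Theta(\Omega)|^2_\Omega\bigr)\vol_\Omega.
\]
By Lemma~\ref{gradients},
\[
S_{\bar\Omega}(\Omega)=-\grad\mc R(\Omega)-2c\star_\Omega d\Omega+2c^2\Omega=-\grad\mc R(\Omega)-2c\star_\Omega E(\Omega).
\]
Each of $E$, $d\Theta$ and $\grad\mc R$ vanishes at $\bar\Omega$, so the variation of the metric drops out wherever it multiplies one of them. As $D_{\bar\Omega}E=\star A$, the map $\Omega\mapsto\star_\Omega E(\Omega)$ has linearisation $A$. For the same reason, any two $3$-forms $\dot\Omega$ and $\Omega'$ satisfy
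\[
\bigl\langle(D_{\bar\Omega}\grad\mc R)\dot\Omega,\Omega'\bigr\rangle=D^2_{\bar\Omega}\mc R(\dot\Omega,\Omega')=\langle A\dot\Omega,A\Omega'\rangle+\langle\delta p\dot\Omega,\delta p\Omega'\rangle,
\]
where we used $\delta=-{\star}d{\star}$ on $3$-forms. Since $p$ and $\star d$ are formally self-adjoint, $D_{\bar\Omega}\grad\mc R=A^2+p\,d\delta\,p$. This proves the first formula. The second follows from $A+c\id=\star d+c(\id-p)$.
\end{proof}

\end{document}
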